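\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hH}{\hat{\mathbf{H}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\oP}{\overline{\mathbf{P}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}

\title{Reflexivity and Dual Partitions for Poset Metric\\ and Weighted Poset Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

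\begin{document}
\maketitle

\noindent{\bf Abstract---}Let $\bH$ be a product of nontrivial finite abelian groups indexed by a poset $\bP$. Xu, Kan and Han determined when the $\bP$-weight partition of $\bH$ is Fourier-reflexive, thereby proving one of two conjectures of Gluesing-Luerssen. We extend their theorem to arbitrary positive real weights on an arbitrary poset: the partition is Fourier-reflexive if and only if any two ideals of equal weight are related by an automorphism preserving the weights and the group orders. We also describe all such weighted posets. We then settle the second and stronger conjecture, which asserts that the dual partition is always finer than the partition induced by the dual poset. It is false, already for a binary space of length $38$. Moreover, it holds for all posets and all groups with orders in a given set $\cS$ if and only if any two equal products of numbers from $\{h,h-1\mid h\in\cS\}$ have the same number of factors.

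\section{Introduction}

Let $H$ be a finite abelian group, written additively, with character group $\hat H$, and let $\Gamma$ be a partition of $H$. The members of $\Gamma$ are called \textit{blocks}, and $u\sim_\Gamma v$ means that $u$ and $v$ share a block. One partition is \textit{finer} than another if each of its blocks lies in a block of the other. The \textit{dual partition} $\widehat\Gamma$ of $\hat H$ is defined by
$$\chi\sim_{\widehat\Gamma}\psi\iff\sum_{b\in B}\chi(b)=\sum_{b\in B}\psi(b)\ \text{ for all }B\in\Gamma,$$
and $\Gamma$ is \textit{Fourier-reflexive} if $\widehat{\widehat\Gamma}=\Gamma$. These notions are due to Gluesing-Luerssen \cite{GL}. Their role in coding theory comes from her MacWilliams identity \cite[Theorem 2.7]{GL}, by which the $\widehat\Gamma$-distribution of a subgroup of $\hat H$ determines the $\Gamma$-distribution of its dual code. We need two general facts. The first is \cite[Theorem 2.4]{GL}. The second is due to Zinoviev and Ericson \cite[Theorem 1]{ZE}; see also \cite[Theorem A.1]{XKH1}.

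\begin{theorem}\label{general}
{\bf(1)} $|\Gamma|\leqslant|\widehat\Gamma|$, with equality if and only if $\Gamma$ is Fourier-reflexive.

{\bf(2)} If $\Gamma$ is Fourier-reflexive and $U,V$ are unions of blocks, then $|\{\gamma\in U\mid\beta-\gamma\in V\}|$ depends only on the block containing $\beta$.
\end{theorem}

Now let $\bP=(\Omega,\preccurlyeq)$ be a finite poset with dual poset $\oP$. An \textit{ideal} is a downward closed subset. We write $\langle X\rangle=\langle X\rangle_{\bP}$ for the ideal generated by $X\subseteq\Omega$, and $\max(X)$, $\min(X)$ for its sets of maximal and minimal elements in $\bP$. The \textit{level} of $u\in\Omega$ is the largest size of a chain with top $u$, and $\bP$ is \textit{hierarchical} if each element lies below all elements of higher level.

Let $\bH=\prod_{i\in\Omega}H_i$, where the $H_i$ are finite abelian groups. \textit{Throughout the paper, $h_i=|H_i|\geqslant2$ for all $i$.} We identify $\hH$ with $\prod_{i}\hat H_i$. The support of an element of $\bH$ or $\hH$ is the set of its nontrivial coordinates. For $\omega:\Omega\to\mathbb R^+$, put $\omega(X)=\sum_{i\in X}\omega(i)$ and
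$$\wt_{(\bP,\omega)}(\beta)=\omega(\langle\supp(\beta)\rangle_{\bP}).$$
This defines the weighted poset metric of \cite{HKP}, and $\omega\equiv1$ gives the poset metric of \cite{BGL}. Let $\cQ(\bH,\bP,\omega)$ be the partition of $\bH$ by this weight, and define $\cQ(\hH,\oP,\omega)$ likewise. We drop $\omega$ from the notation when $\omega\equiv1$. The following conjectures come from \cite[Section 5]{GL} and are numbered as in \cite{XKH1}.

\begin{conjecture}\label{c1}
If $\cQ(\bH,\bP)$ is Fourier-reflexive, then $\bP$ is hierarchical.
\end{conjecture}

\begin{conjecture}\label{c2}
The dual partition of $\cQ(\bH,\bP)$ is finer than $\cQ(\hH,\oP)$.
\end{conjecture}

Conjecture \ref{c2} implies Conjecture \ref{c1}. The main theorem of Xu, Kan and Han \cite[Theorem 2.4]{XKH1} states that $\cQ(\bH,\bP)$ is Fourier-reflexive if and only if its dual is $\cQ(\hH,\oP)$, if and only if $\bP$ is hierarchical and $h_i$ is constant on each level. They also proved Conjecture \ref{c2} when $\bP$ is hierarchical and when $h_i=q\geqslant3$ for all $i$. To our knowledge the other cases, including the binary one, have remained open.

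For general $\omega$, the relevant notion is the \textit{unique decomposition property} (UDP): any two ideals of equal weight are related by an $\omega$-preserving automorphism of $\bP$. In \cite[Section 3]{XKH2}, the UDP together with a condition on the $h_i$ is shown to imply reflexivity, and the converse is proved when $\bP$ is hierarchical and $\omega$ is integer-valued. The earlier criteria for a MacWilliams identity in \cite{EFM,MF} also assume a hierarchical poset. For arbitrary posets, the UDP is known to follow from the MacWilliams extension property \cite{XKH3}, which is stronger than reflexivity.

In this paper we remove the extra hypotheses from the characterization of reflexivity, and we determine the sets of alphabet sizes for which Conjecture \ref{c2} is true.

In Section 2, we characterize the Fourier-reflexivity of $\cQ(\bH,\bP,\omega)$ for all $\bP$, $\omega$ and $\bH$ (Theorem \ref{A}). The new part is the necessity of the UDP, together with a description of the posets that occur. Our starting point, the use of intersection numbers, goes back to \cite{Oh,MPF} and \cite[Appendix A]{XKH1}.

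In Section 3, we disprove Conjecture \ref{c2} by a binary example that can be checked by hand (Theorem \ref{binary}). We then state the exact condition on the group orders under which the conjecture holds (Theorem \ref{B}). Its sufficiency follows from the leading coefficient computed in \cite{XKH1}. In Section 4, we prove its necessity by constructing a counterexample from any multiplicative relation that violates it.

\section{The partition $\cQ(\bH,\bP,\omega)$}

In this section, $\Lambda$ is the dual partition of $\cQ(\bH,\bP,\omega)$, and $\wt$ means $\wt_{(\bP,\omega)}$. For $\alpha\in\hH$ with $D=\langle\supp(\alpha)\rangle_{\oP}$ and an ideal $I$, \cite[Proposition 2.1]{XKH1} states that
\begin{equation}\label{kraw}
\sum_{\langle\supp(\beta)\rangle=I}\alpha(\beta)=
\begin{cases}
(-1)^{|I\cap D|}\prod_{i\in I-\max(I)}h_i\prod_{i\in\max(I)-D}(h_i-1),&I\cap D\subseteq\max(I);\\
0,&\text{otherwise}.
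\end{cases}
\end{equation}

\subsection{Necessary and sufficient conditions for Fourier-reflexivity}

\begin{definition}
Two elements $u,v\in\Omega$ are in the same \textit{class} if $\omega(\langle u\rangle)=\omega(\langle v\rangle)$. The \textit{type} of an ideal $I$ is the family of numbers $|I\cap C|$, where $C$ runs over the classes. A \textit{strand} is a sequence of distinct classes $C_1,\dots,C_r$, each identified with the same set $\{1,\dots,m\}$, such that for all $a<b$ the relation
$$E_{ab}=\{(i,j)\in C_a\times C_b\mid i\prec j\}$$
is either ``$i=j$'', or ``$i\neq j$'' (allowed only if $m\geqslant3$), or all of $C_a\times C_b$.
\end{definition}

Each class is an anti-chain, since $\omega$ is positive.

\begin{theorem}\label{A}
The following four conditions are equivalent:

{\bf(1)} $\cQ(\bH,\bP,\omega)$ is Fourier-reflexive;

{\bf(2)} $\Lambda=\cQ(\hH,\oP,\omega)$;

{\bf(3)} for any ideals $I,J$ with $\omega(I)=\omega(J)$, some automorphism of $\bP$ preserving $\omega$ and $(h_i)$ maps $I$ onto $J$;

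{\bf(4)} $\omega$ and $(h_i)$ are constant on each class, ideals of equal weight have equal type, and the classes can be partitioned into strands so that, for classes $C,C'$ in different strands, $i\prec j$ holds either for all or for no $(i,j)\in C\times C'$.
\end{theorem}

\begin{remark}
Condition (3) says that the UDP holds and $h_i$ is constant on each class. When $\omega\equiv1$, it forces ideals of equal size to have equally many maximal elements, so $\bP$ is hierarchical by \cite[Lemma 2.6]{XKH1}. The classes are then the levels, and we recover \cite[Theorem 2.4]{XKH1}. In general $\bP$ need not be hierarchical. For example, take all $h_i$ equal and give the $k$-th level the weight $(m+1)^k$. Then (3) holds for a disjoint union of $m$ chains of equal length, and for the poset of singletons and their complements in an $m$-set, $m\geqslant3$.
\end{remark}

\subsection{Types of ideals}

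\begin{lemma}\label{types}
Assume that $\cQ(\bH,\bP,\omega)$ is Fourier-reflexive. Then:

{\bf(1)} $\omega$ and $(h_i)$ are constant on each class, and two ideals have equal weight if and only if they have equal type;

{\bf(2)} if the ideal $K$ is a union of classes, then the type of an ideal $I$ determines the type of $\langle I-K\rangle$;

{\bf(3)} for each class $C$, the type of an ideal $I$ determines the multiset of the types of $I\cup\langle j\rangle$, $j\in C-I$.
\end{lemma}

\begin{proof}
For an ideal $K$, let $\bH_K=\{\gamma\mid\supp(\gamma)\subseteq K\}$. Given an ideal $I$, choose $\beta$ with support $I$. As $\gamma$ runs over $\bH_K$, the largest value of $\wt(\beta-\gamma)$ is $\omega(I\cup K)$ and the smallest is $\omega(\langle I-K\rangle)$. If $\bH_K$ is a union of blocks, Theorem \ref{general}(2) shows that both numbers depend only on $\omega(I)$.

Let $K_r=\{i\mid\omega(\langle i\rangle)\leqslant r\}$ for $r\geqslant0$. The ball $\{\gamma\mid\wt(\gamma)\leqslant r\}$ generates $\bH_{K_r}$. By Theorem \ref{general}(2), the sumset of two unions of blocks is a union of blocks. Hence $\bH_{K_r}$ is a union of blocks, and $\omega(I)$ determines $\omega(I-K_r)$ for every $r$. Taking differences, $\omega(I)$ determines $\omega(I\cap C)$ for every class $C$. Applied to $\langle u\rangle$ and $\langle v\rangle$ with $u,v\in C$, this gives $\omega(u)=\omega(v)$. So weight and type determine each other. In particular, $\bH_K$ is a union of blocks whenever $K$ is a union of classes, which proves (2).

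Let $u\in C$ and $r=\omega(\langle u\rangle)$. An ideal of weight $r$ has the type of $\langle u\rangle$. It therefore contains some $j\in C$, and so equals $\langle j\rangle$. Take $\beta$ with support $\{u\}$, and put $n_u=\prod_{i\prec u}h_i$. Among the $\gamma$ of weight $r$, exactly $n_u$ satisfy $\wt(\beta-\gamma)<r$, and exactly $(h_u-2)n_u$ satisfy $\wt(\beta-\gamma)=r$. Thus $n_u$ and $h_u$ are constant on $C$, which completes (1).

Finally, let $\beta$ have support $I$. For each $j\in C$ there are $(h_j-1)n_j$ words $\gamma$ with $\langle\supp(\gamma)\rangle=\langle j\rangle$, and this number does not depend on $j$. For such $\gamma$, we have $\wt(\beta-\gamma)\leqslant\omega(I)$ if $j\in I$, and $\wt(\beta-\gamma)=\omega(I\cup\langle j\rangle)>\omega(I)$ if $j\notin I$. Now (3) follows from Theorem \ref{general}(2).
\end{proof}

\subsection{Relations between classes}

For classes $C,C'$, write $C<C'$ if $i\prec j$ for some $(i,j)\in C\times C'$. If this holds for some but not all such pairs, we call $C$ and $C'$ \textit{linked}.

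\begin{lemma}\label{links}
Assume that $\cQ(\bH,\bP,\omega)$ is Fourier-reflexive. Then:

{\bf(1)} the relation $<$ is a strict partial order; linked classes have equal size, and the order relation between them is a perfect matching or the complement of one;

{\bf(2)} if $C<C'<C''$ and $C,C''$ are linked, then $C'$ is linked to both;

{\bf(3)} two distinct classes linked to a common class are comparable.
\end{lemma}

\begin{proof}
(1) Let $C<C'$, and consider the bipartite comparability graph on $C\cup C'$. The number of neighbours of a set $S\subseteq C'$ depends only on $|S|$. To see this, apply Lemma \ref{types}(2) to $K\cup S$, where $K$ consists of all $i$ with $\omega(\langle i\rangle)$ smaller than its value on $C'$. The same holds for $S\subseteq C$. Here we apply Lemma \ref{types}(3) to $K_r-S$ and the class $C'$, where $r$ is the value of $\omega(\langle i\rangle)$ on $C$.

In particular, all elements of $C'$ have the same degree $d\geqslant1$, and all elements of $C$ have the same degree $d'\geqslant1$. This makes $<$ transitive. Counting the non-neighbours of $C-X$, we see that every $d$-subset $X\subseteq C$ is the neighbourhood of equally many elements of $C'$. So $\binom{|C|}{d}$ divides $|C'|$, and similarly $\binom{|C'|}{d'}$ divides $|C|$. If the classes are linked, then $d<|C|$ and $d'<|C'|$. This forces $|C|=|C'|=m$ and $d\in\{1,m-1\}$, with each $d$-subset occurring exactly once.

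(2) Each element of $C'$ has a neighbour in $C$, each element of $C''$ has a neighbour in $C'$, and conversely. So if the relation between $C'$ and one of $C,C''$ were complete, the relation between $C$ and $C''$ would be complete too.

(3) Suppose that $C',C''$ are incomparable and linked to $C$. They are then both above $C$ or both below $C$. Let $K$ be the union of the classes strictly below $C'$ or $C''$, and let $j'\in C'$, $j''\in C''$. If both classes are above $C$, apply Lemma \ref{types}(2) to $K\cup\{j',j''\}$. If both are below, apply Lemma \ref{types}(3) to $(K\cup C'\cup C'')-\{j',j''\}$ and the class $C$. In either case, the number of neighbours of $\{j',j''\}$ in $C$ does not depend on $(j',j'')$.

But the neighbourhood of a fixed $j'$ is a nonempty proper subset of $C$, while that of $j''$ runs over all singletons or over all complements of singletons. The size of their union is not constant, a contradiction.
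\end{proof}

\subsection{Proof of Theorem \ref{A}}

$(1)\Longrightarrow(4)$. By Lemma \ref{types}(1), it suffices to show that each connected component of the graph of linked classes is a strand.

A shortest path in this graph is monotone. Indeed, at a peak or a valley the two neighbouring classes would be comparable by Lemma \ref{links}(3), and then linked by Lemma \ref{links}(2). So a component is a chain $C_1<\dots<C_r$ of classes of a common size $m$. Each consecutive pair lies between the ends of some link, so it is linked by Lemma \ref{links}(2). Label the classes successively so that each $E_{a,a+1}$ is ``$=$'' or ``$\neq$'', using ``$=$'' if $m=2$.

For $a<b$, the relation $E_{ab}$ contains the composite of $E_{a,a+1},\dots,E_{b-1,b}$. If one of these is ``$\neq$'', then $E_{ab}$ contains ``$\neq$'', so by Lemma \ref{links}(1) it is ``$\neq$'' or complete. Otherwise $E_{ab}$ contains ``$=$''. The only case left to exclude is that $m\geqslant3$, all of $E_{a,a+1},\dots,E_{b-1,b}$ are ``$=$'', and $E_{ab}$ is the complement of a matching.

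Take such a pair with $b-a$ minimal, and note that $b-a\geqslant2$. By Lemma \ref{links}(2), all other relations among $C_a,\dots,C_b$ are ``$=$'', and no further class lies between $C_a$ and $C_b$. Fix a label $i$ in $C_a$, and let $j\neq i$ be the label of the unique element of $C_b$ not above it. Let $K$ be the union of the classes $C<C_b$ that do not satisfy $C\geqslant C_a$. For each label $e\neq i$, the set
$$I_e=K\cup(C_a-\{i\})\cup\{\text{the elements labelled $e$ in }C_{a+1},\dots,C_{b-1}\}$$
is an ideal, and its type does not depend on $e$. Exactly one element of $C_b$ can be added to $I_j$ to give an ideal, whereas none can be added to $I_e$ for $e\notin\{i,j\}$. This contradicts Lemma \ref{types}(3).

$(4)\Longrightarrow(3)$. A permutation of the labels, applied simultaneously to all classes of one strand, is an automorphism preserving $\omega$ and $(h_i)$. So we may treat each strand separately. Let $I,J$ have equal type. Call an index $a$ \textit{active} if $S_a=I\cap C_a$ is neither empty nor all of $C_a$; the active indices are the same for $J$. For active $a<b$, the relation $E_{ab}$ is not complete. If it is ``$=$'', then $S_b\subseteq S_a$. If it is ``$\neq$'', then $S_b$ is a singleton and $S_a$ is its complement.

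If ``$=$'' holds for all consecutive active indices, then the active $S_a$ form a decreasing chain. So do the corresponding sets for $J$, with the same sizes, and one permutation matches them. Otherwise, ``$\neq$'' holds for some consecutive active $a<b$, and $S_b=\{j\}$. Since $m\geqslant3$, we must have $E_{ca}$ equal to ``$=$'' for active $c<a$, and $E_{bc}$ equal to ``$=$'' for active $c>b$. Hence $S_c=S_a$ in the first case and $S_c=S_b$ in the second. The same description holds for $J$ with some label $j'$, and any permutation taking $j$ to $j'$ works.

$(3)\Longrightarrow(2)\Longrightarrow(1)$. This is the argument of \cite[Theorem 3.1]{XKH2}. The ideals of $\oP$ are the complements of those of $\bP$. Hence (3) also holds for $\oP$, and $|\cQ(\hH,\oP,\omega)|=|\cQ(\bH,\bP,\omega)|$. By (3) and \eqref{kraw}, $\cQ(\hH,\oP,\omega)$ is finer than $\Lambda$. Theorem \ref{general}(1) now gives (2), and also shows that (2) implies (1). \qed

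\medskip
As a consequence, the hierarchical hypothesis can be removed from the criteria for a MacWilliams identity in \cite{EFM,MF}. The passage through one-dimensional codes below is taken from \cite{CHKO,XKH2}.

\begin{corollary}
Let the $H_i$ be coordinate spaces over a finite field $\mathbb F$. The $(\oP,\omega)$-weight distribution of every linear code determines the $(\bP,\omega)$-weight distribution of its dual if and only if condition {\rm(3)} of Theorem \ref{A} holds.
\end{corollary}

\begin{proof}
Identify $\hH$ with $\bH$ through the inner product and a nontrivial additive character of $\mathbb F$. Sufficiency follows from condition (2) and \cite[Theorem 2.7]{GL}. Conversely, each block $B$ of $\cQ(\bH,\bP,\omega)$ is invariant under nonzero scalars, so
$$|\mathbb F|\,|(\mathbb F\alpha)^\perp\cap B|=|B|+(|\mathbb F|-1)\sum_{\beta\in B}\alpha(\beta).$$
Applying the hypothesis to the codes $\mathbb F\alpha$ shows that $\cQ(\hH,\oP,\omega)$ is finer than $\Lambda$. This gives (2) as above.
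\end{proof}

\section{The dual partition of $\cQ(\bH,\bP)$}

From now on $\omega\equiv1$, and $\Lambda$ is the dual partition of $\cQ(\bH,\bP)$.

\subsection{The polynomial $F(\alpha)$}

Following \cite{XKH1}, put $F(\alpha)=\sum_{\beta\in\bH}\alpha(\beta)x^{\wt_{\bP}(\beta)}$, so that $\alpha\sim_\Lambda\gamma$ if and only if $F(\alpha)=F(\gamma)$. This polynomial is multiplicative over disjoint unions of posets. Let $D=\langle\supp(\alpha)\rangle_{\oP}$ and $X=(\Omega-D)\cup\min(D)$. By \cite[Proposition 2.2]{XKH1}, the leading term of $F(\alpha)$ is
\begin{equation}\label{lead}
(-1)^{|\min(D)|}\prod_{i\in X-\max(X)}h_i\prod_{i\in\max(X)-\min(D)}(h_i-1)\cdot x^{|X|},
\end{equation}
where $\min(D)\subseteq\max(X)$. In particular, the degree and the sign determine the parity of $\wt_{\oP}(\alpha)=|D|$.

All our posets are built as follows. Start with the disjoint union of some posets $Q$, called \textit{pieces}, and an anti-chain $T$, whose elements are called \textit{switches}. For each piece choose an ideal $J_Q$ of $Q$ and a set $R_Q\subseteq T$, and place every element of $R_Q$ above every element of $J_Q$.

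Let $\alpha$ be trivial on all the $J_Q$. We call the elements of its support \textit{marked}. For $i\in T$, put $\eta_i=-1$ if $i$ is marked and $\eta_i=h_i-1$ otherwise, and write $\eta_S=\prod_{i\in S}\eta_i$. For $Z\subseteq Q$, let $F_Z$ be the polynomial of the restriction of $\alpha$ to the induced poset on $Z$. Put
$$s=1/x,\qquad E_Q=\Big(\prod_{i\in J_Q}h_ix\Big)F_{Q-J_Q},\qquad z_Q=F_Q/E_Q.$$
The next formula is a version of the recursion in \cite[Lemma 3.1]{XKH1} that removes several maximal elements at once.

\begin{lemma}\label{switch}
With $M(U)=\prod_{Q:\,R_Q\subseteq U}z_Q$, we have
$$F(\alpha)=x^{|T|}\Big(\prod_QE_Q\Big)\sum_{U\subseteq T}\eta_{T-U}\,s^{|U|}M(U).$$
\end{lemma}

\begin{proof}
Consider the $\beta$ with $\supp(\beta)\cap T=T-U$. The coordinates in $T$ contribute $\eta_{T-U}x^{|T-U|}$, and the pieces contribute independently. If $R_Q\subseteq U$, then $Q$ contributes $F_Q$. Otherwise $J_Q\subseteq\langle\supp(\beta)\rangle$ regardless of the coordinates in $Q$, and $Q$ contributes $E_Q$.
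\end{proof}

Two kinds of pieces will be used repeatedly.
\begin{itemize}
\item An \textit{$a_h$-piece} is one unmarked element $u$ with $h_u=h$, and $J_Q=\{u\}$. Here $F_Q=1+(h-1)x$ and $E_Q=hx$.
\item A \textit{$b_h$-piece} is a chain $u\prec v$ with $h_u=h$ and only $v$ marked, and $J_Q=\{u\}$. Here $F_Q=(1-x)(1+hx)$ and $E_Q=hx(1-x)$.
\end{itemize}
Their ratios $z_Q$ are, respectively,
\begin{equation}\label{ab}
a_h=\frac{s+h-1}{h},\qquad b_h=\frac{s+h}{h}.
\end{equation}

\subsection{Disproving Conjecture \ref{c2} for the binary alphabet}

\begin{theorem}\label{binary}
There is a poset on $38$ elements such that, for $\bH=\mathbb F_2^{38}$, some block of $\Lambda$ contains characters of $\oP$-weights $12$ and $14$.
\end{theorem}

\begin{proof}
Write $a=a_2$ and $b=b_2$. A \textit{$d$-piece} has four elements, with $u_1\prec u_2\prec u_3$ and $u_2\prec v$. Only $v$ is marked, and $J_Q=\{u_1,u_2,u_3\}$. Here $F_Q=1+x+2x^2-4x^4$ and $E_Q=8x^3(1-x)$, so its ratio is $d=(s^3+2s^2+4s+4)/8$. Direct expansion gives
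\begin{equation}\label{cubic}
b^3=d+2a^2.
\end{equation}
Take $T=\{1,2,3,4\}$ and attach pieces according to the following table, in which exponents count copies.
$$\begin{array}{c|cccccccc}
R_Q&\{1\}&\{2\}&\{3\}&\{4\}&\{1,4\}&\{2,4\}&\{3,4\}&\{1,2,3\}\\\hline
\text{pieces}&d&a^2&a^2&b^3&a^2&d&a^2&b^6
\end{array}$$
There are eight $a$-pieces, nine $b$-pieces and two $d$-pieces, so the poset has $8+18+8+4=38$ elements. Let $\alpha$ be supported on the $11$ marked elements of the pieces and on switch $4$. Let $\gamma$ be supported on the same $11$ elements and on switches $1,2,3$. Both supports consist of maximal elements, so the $\oP$-weights are $12$ and $14$.

Passing from $\alpha$ to $\gamma$ negates every $\eta_i$. In Lemma \ref{switch}, this fixes the terms with $|U|$ even and negates those with $|U|$ odd. For $\alpha$, the coefficient $\eta_{T-U}$ is $1$ if $4\in U$ and $-1$ otherwise. The terms with $|U|=1$ add up to $s(b^3-d-2a^2)$. Moreover,
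$$M(\{1,2,4\})=a^4b^3d^2,\quad M(\{1,3,4\})=M(\{2,3,4\})=a^6b^3d,\quad M(\{1,2,3\})=a^4b^6d,$$
so the terms with $|U|=3$ add up to $s^3a^4b^3d\,(d+2a^2-b^3)$. Both sums vanish by \eqref{cubic}. Hence $F(\alpha)=F(\gamma)$.
\end{proof}

By the parity observation after \eqref{lead}, the weight difference $2$ is the smallest possible. Disjoint unions of copies of this poset give every even difference. We do not claim that the length $38$ is minimal.

\subsection{The alphabets for which Conjecture \ref{c2} holds}

\begin{theorem}\label{B}
For a nonempty set $\cS$ of integers $\geqslant2$, the following three conditions are equivalent:

{\bf(1)} $\Lambda$ is finer than $\cQ(\hH,\oP)$ for every poset $\bP$ and all groups with $h_i\in\cS$;

{\bf(2)} the same holds for every poset with no chain of three elements;

{\bf(3)} whenever $c_1\cdots c_k=c_1'\cdots c_l'$ with all factors in $\{h,h-1\mid h\in\cS\}$, we have $k=l$.
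\end{theorem}

The implication $(1)\Longrightarrow(2)$ is trivial. For $(3)\Longrightarrow(1)$, note that the absolute value of the coefficient in \eqref{lead} is a product of exactly $|X|-|\min(D)|=|\Omega|-|D|$ numbers from $\{h,h-1\mid h\in\cS\}$. Under (3), it therefore determines $|D|$. We prove $(2)\Longrightarrow(3)$ in Section 4.

\begin{corollary}
{\bf(1)} For alphabets of a fixed size $q$, Conjecture \ref{c2} holds for all posets if and only if $q\geqslant3$.

{\bf(2)} For every finite field $\mathbb F$ and all $k>l\geqslant1$, it fails for some poset with each $H_i$ equal to $\mathbb F^k$ or $\mathbb F^l$.

{\bf(3)} It holds if the numbers $h,h-1$, $h\in\cS$, are multiplicatively independent, as for $\cS=\{3,11\}$. It fails for $\cS=\{3,5\}$.
\end{corollary}

\begin{proof}
For $q\geqslant3$, the numbers $q$ and $q-1$ are multiplicatively independent. The failures come from the relations $1\cdot1=1$, $(|\mathbb F|^k)^l=(|\mathbb F|^l)^k$ and $2\cdot2=4$. The construction of Section 4 allows any groups of the prescribed orders.
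\end{proof}

\section{Constructing counterexamples}

If condition (3) of Theorem \ref{B} fails, it fails for a finite subset of $\cS$. So in this section $\cS$ is finite. We fix $q\in\cS$ and let
$$\cR=\mathbb Z[1/h\mid h\in\cS][s].$$
We shall make the sum in Lemma \ref{switch} agree for two posets with different numbers of marked switches. Section 4.2 reduces this task to a congruence, and Section 4.3 solves the congruence.

\subsection{Frames}

A \textit{monomial} is a formal product of the symbols $a_h,b_h$, $h\in\cS$. Divisibility and equality of monomials are understood formally. Inside a sum, a monomial is evaluated in $\cR$ by \eqref{ab}.

\begin{definition}
A \textit{frame} $X=(T,\eta,\zeta)$ consists of a finite set $T$ of switches, numbers $\eta_i\in\{-1\}\cup\{h-1\mid h\in\cS\}$ for $i\in T$, and a monomial $\zeta_R$ for each $R\subseteq T$, including $R=\emptyset$. We put
$$M(U)=\prod_{R\subseteq U}\zeta_R,\qquad\tau_U=\eta_{T-U}s^{|U|}M(U),\qquad\Psi(X)=\sum_{U\subseteq T}\tau_U.$$
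The ideal of $\cR$ generated by the \textit{terms} $\tau_U$ is denoted by $\fa(X)$. An \textit{enlargement} of $X$ is obtained by replacing each $\zeta_R$ by a monomial multiple.
\end{definition}

A frame is realized by a poset with one piece $Q$, attached to $R_Q=R$, for each factor of $\zeta_R$. The switches with $\eta_i=-1$ are marked, and the other switches have $h_i=\eta_i+1$. All marked elements are given groups of order $q$. This poset has no chain of three elements, and its marked elements are maximal. By Lemma \ref{switch}, its polynomial is $\Psi(X)$ times a factor depending only on $|T|$ and the monomial $M(T)$.

\begin{lemma}\label{tools}
{\bf(1)} Every element of $\cR$ is an integer combination of monomials.

{\bf(2)} If $q\leqslant\nu\leqslant m\leqslant k$, then $\nu b_q^k$ is a sum of exactly $m$ monomials, repetitions allowed.

{\bf(3)} Every element of $\fa(X)$ is an integer combination of the polynomials $\Psi(\tilde X)$, where $\tilde X$ runs over the enlargements of $X$.
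\end{lemma}

\begin{proof}
(1) We have $1/h=b_h-a_h$ and $s=hb_h-h$.

(2) Write $a=a_q$, $b=b_q$ and $e=m-\nu$. Since $q(b-a)=1$,
$$\nu b^k=(\nu-q)b^k+qa^eb^{k-e}+\sum_{l=0}^{e-1}a^lb^{k-1-l}.$$
The right side has $(\nu-q)+q+e=m$ summands.

(3) These combinations form an ideal, by (1) and the freedom to enlarge $\zeta_\emptyset$. Multiplying $\zeta_R$ once by $b_q$ and once by $a_q$, and subtracting, gives $q^{-1}\sum_{U\supseteq R}\tau_U$. By downward induction on $R$, the ideal contains every $\tau_R$.
\end{proof}

\subsection{From a congruence to an identity}

Primes on symbols refer to the second of two frames.

\begin{proposition}\label{complete}
Let $X,X'$ be frames with all $\eta_i,\eta_i'$ positive and $|T|\equiv|T'|\pmod2$, and put $\kappa=M(\emptyset)M'(\emptyset)$. Suppose that $\Psi(X)-\Psi(X')$ is $s$ times an integer combination of polynomials $\Psi(\tilde X)\in\kappa\cR$, where the $\tilde X$ are enlargements of $X$.

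Then, by adding switches with $\eta=-1$ and extending $\zeta,\zeta'$, one can obtain frames $Z,Z'$ with $\Psi(Z)=\Psi(Z')$ that have equally many switches and the same monomial $M$ at the full switch set. Moreover, one can take $\zeta\neq1$ at the full switch set of each.
\end{proposition}

\begin{proof}
{\bf Step 1.} Put $\Pi=\eta_T\eta'_{T'}$. Reduce the coefficients of the given combination to nonnegative residues modulo $\Pi$. This yields enlargements $X_i$, $i\in A_1$, with repetitions allowed, and $f\in\cR$ such that
$$\Psi(X)-\Psi(X')-s\sum_{i\in A_1}\Psi(X_i)=s\Pi\kappa f.$$
By Lemma \ref{tools}(1), $f=f^+-f^-$, where $f^+$ and $f^-$ are sums of monomials. Write $\eta'_{T'}M'(\emptyset)f^+=\sum_{i\in A_2}\mu_i$ and $\eta_TM(\emptyset)f^-=\sum_{i\in A_2'}\mu_i'$ as sums of monomials, with disjoint index sets. Then
\begin{equation}\label{partial}
\Psi(X)-s\sum_{i\in A_1}\Psi(X_i)-s\eta_TM(\emptyset)\sum_{i\in A_2}\mu_i
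=\Psi(X')-s\eta'_{T'}M'(\emptyset)\sum_{i\in A_2'}\mu_i'.
\end{equation}

Let $t\equiv|T|\pmod2$ be large. Add sets $T_0\supseteq A_1\cup A_2$ and $T_0'\supseteq A_2'$ of new switches with $\eta=-1$, so that each side has $t$ switches. Both $|T_0|$ and $|T_0'|$ are even. So the integer coefficient of the term indexed by $U$ is $(-1)^{|U\cap T_0|}\eta_{T-U}$, and similarly on the second side.

Keep $\zeta$ and $\zeta'$ on the subsets of $T$ and $T'$. For $i\in A_1$ and $R\subseteq T$, let $\zeta_{R\cup\{i\}}$ be the factor by which $X_i$ enlarges $\zeta_R$. Put $\zeta_{\{i\}}=\mu_i$ for $i\in A_2$, and $\zeta'_{\{i\}}=\mu'_i$ for $i\in A_2'$. On each side, the sets treated so far form a downward closed family. The sums of their terms are the two sides of \eqref{partial}, and hence are equal. Call the other sets \textit{free}.

{\bf Step 2.} Fix $k$ with $1\leqslant k\leqslant t-1$. Consider the free sets $U$ of size $k$ on both sides. Let $c_U$ be the integer coefficient of the corresponding term, negated for the second side. We claim that there are monomials $\lambda_U$ with
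\begin{equation}\label{level}
\sum_Uc_U\lambda_U=0.
\end{equation}

Group these sets according to their side and their intersection with $T$ or $T'$. There are at most $2^{|T|}+2^{|T'|}$ groups. On each group $c_U$ is constant, and $|c_U|\leqslant\Pi$. A group whose members contain $T_0$ (or $T_0'$) is a singleton. Every other nonempty group has at least $t-O(1)$ members, and we call it \textit{large}. Here and below, bounds are independent of $t$ and $k$.

Choose two large groups as \textit{pivots}, one on each side.
\begin{itemize}
\item If $k\leqslant\max(|T|,|T'|)$, take the groups with empty intersection. Their coefficients are $(-1)^k\eta_T$ and $-(-1)^k\eta'_{T'}$. For large $t$ there are no singleton groups in this case.
\item Otherwise, take the groups with intersections $T$ and $T'$. Their coefficients are $1$ and $-1$ in some order, since $|T|\equiv|T'|\pmod 2$.
\end{itemize}
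In both cases denote the pivot coefficients by $c_+$ and $-c_-$, where $c_+,c_->0$.

Assign the value $\nu=1$ to each singleton group, and $\nu=q\Pi$ to each large group that is not a pivot. The sum of coefficient times value over these groups is $c_+c_-z$ for a bounded integer $z$. Assign the values $c_-(q+|z|-z)$ and $c_+(q+|z|)$ to the positive and the negative pivot, respectively. The sum of coefficient times value over all groups is now zero.

For large $t$, the value of each large group lies between $q$ and the size of the group. By Lemma \ref{tools}(2), we can choose the $\lambda_U$ so that in every group they add up to $\nu b_q^{l}$, with one common large exponent $l$. This proves \eqref{level}.

{\bf Step 3.} Define $\zeta$ and $\zeta'$ on the free sets by induction on their size $k$. Choose a monomial $W$ divisible by $\prod_{R\subsetneq U}\zeta_R$ for every free set $U$ of size $k$ on the first side, and by the corresponding products on the second side. For $k<t$, put
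$$\zeta_U=W\lambda_U\Big/\prod_{R\subsetneq U}\zeta_R,$$
and similarly for $\zeta'$. Then $M(U)=W\lambda_U$. By \eqref{level}, the free sets of size $k$ contribute equally to the two sides. For $k=t$, do the same with $\lambda_U=a_q$ on both sides. The two last terms are then both $s^tWa_q$, and all the assertions follow.
\end{proof}

\subsection{Solving the congruence}

Assume that condition (3) of Theorem \ref{B} fails. Then there are integers $e_h,f_h$ with
\begin{equation}\label{relation}
\prod_{h\in\cS}h^{e_h}(h-1)^{f_h}=1,\qquad\sum_{h\in\cS}(e_h+f_h)\neq0.
\end{equation}
After raising the relation to a power, we may assume that all $e_h,f_h$ are divisible by $2\varphi(\prod_h(h-1))$, where $\varphi$ is Euler's function. Write $f_h=u_h-u_h'$ with $u_h,u'_h\geqslant1$, and put
$$c=\prod_hh^{e_h},\qquad L=\prod_h(h-1)^{u_h},\qquad L'=\prod_h(h-1)^{u_h'}.$$
Thus $c$ is a unit of $\cR$, and $cL=L'$. Fix an integer $w\geqslant1$ that is at least the exponent of every prime in $L$. Fix also an integer $N$ with
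\begin{equation}\label{N}
N-w\geqslant1+w|\cS|,\qquad N-w\geqslant\sum_hu_hu_h'.
\end{equation}

Define a frame $X_0$ with switch set $T_1\sqcup T_2$. For each $h\in\cS$, the set $T_1$ contains $u_h$ switches with $\eta=h-1$, and $T_2$ contains $w$ such switches. For $j\in T_1$ with $\eta_j=h-1$ and $\emptyset\neq V\subseteq T_2$, put
$$\zeta_{\{j\}}=a_h^{Nu_h'-1},\qquad\zeta_{V\cup\{j\}}=a_h^{N(N-1)^{|V|}u_h'}.$$
All other $\zeta_R$ are $1$. By the binomial theorem,
$$\Psi(X_0)=\sum_{V\subseteq T_2}\epsilon_VG_{|V|},\qquad\epsilon_V=\eta_{T_2-V}s^{|V|},\qquad G_k=\prod_{h\in\cS}\Big(h-1+s\,a_h^{N^{k+1}u_h'-1}\Big)^{u_h}.$$
Define $X_0'$ and $G_k'$ by exchanging $u_h$ and $u_h'$, keeping $w$, $N$ and $T_2$.

\begin{proposition}\label{congruence}
$c\Psi(X_0)-\Psi(X_0')\in s\,\fa(X_0)$.
\end{proposition}

\begin{proof}
Write $\fa=\fa(X_0)$. For $V\subseteq T_2$ with $|V|=k$, the element $\epsilon_VL$ is a term and $\epsilon_VG_k$ is a sum of terms. Hence
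\begin{equation}\label{members}
\epsilon_VL\in\fa,\qquad\epsilon_VG_k\in\fa.
\end{equation}
Since $cG_k(0)=cL=G_k'(0)$, we have $r_k=(cG_k-G_k')/s\in\cR$. It suffices to show that $\epsilon_Vr_k\in\fa$. This can be checked after localizing at each maximal ideal $\mathfrak m\supseteq\fa$.

{\bf Step 1.} As $\epsilon_\emptyset L\in\mathfrak m$, the ideal $\mathfrak m$ contains a prime $p$ for which $\cS_p=\{h\in\cS\mid p\text{ divides }h-1\}$ is nonempty. This prime divides no $h\in\cS$, since those are units. Let $U$ be the set of all switches with $p\mid\eta_j$. Since $a_h\equiv s\pmod p$ for $h\in\cS_p$, the term $\tau_U$ is congruent modulo $p$ to a nonzero constant times a positive power of $s$. Thus $\mathfrak m=(p,s)$.

From here on we work in $\cR_{\mathfrak m}$. Choose $h_0\in\cS_p$ with the least power of $p$ in $h_0-1$, and put $\pi=h_0-1$. In $\cR_{\mathfrak m}$, the element $\pi$ divides $L$. For each $h\in\cS_p$, it divides $h-1$, and $L$ divides $(h-1)^w$. Also, $s$ is not a zero divisor modulo $\pi$. Put
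$$n_k=N^{k+1}-w,\qquad d_k=N^{k+1}\sum_{h\in\cS_p}u_hu_h'.$$
By \eqref{N}, we have $n_k-1\geqslant|T_2|$ and $d_k\geqslant n_k$, and $n_k\geqslant d_{k-1}$ for $k\geqslant1$. Let $\Phi_k$ and $\Phi_k'$ be the products of the factors of $G_k$ and $G_k'$ with $h\notin\cS_p$. Both are units.

{\bf Step 2.} Let $h\in\cS_p$ and $j\geqslant N^{k+1}-1$. Expanding $(s+(h-1))^j$ shows that $sa_h^j\in(sL,s^{n_k})$. Modulo this ideal, $G_k$ is therefore congruent to $\Phi_k\prod_{h\in\cS_p}(h-1)^{u_h}$. The last product is an associate of $L$, and $\Phi_k\equiv\Phi_k(0)\pmod s$. The same reasoning applies to $G_k'$, so
\begin{equation}\label{first}
G_k\equiv L,\qquad G_k'\equiv L'\pmod{(sL,s^{n_k})}.
\end{equation}
On the other hand, $a_h\equiv s\pmod\pi$ for $h\in\cS_p$, which gives
\begin{equation}\label{second}
G_k\equiv s^{d_k}\Phi_k,\qquad G_k'\equiv s^{d_k}\Phi_k'\pmod\pi.
\end{equation}
By Euler's theorem and our choice of the exponents,
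$$c\Phi_k(0)/\Phi_k'(0)=\prod_{h\in\cS}h^{e_h}\prod_{h\notin\cS_p}(h-1)^{f_h}\equiv1\pmod\pi.$$
Together with \eqref{first} and \eqref{second}, this yields
\begin{align*}
cG_k-G_k'&\in(sL,s^{n_k})\cap(\pi,s^{d_k+1})\subseteq(sL,\pi s^{n_k},s^{d_k+1}),\\
G_k-s^{d_k}\Phi_k&\in(L,s^{n_k})\cap(\pi)\subseteq(L,\pi s^{n_k}).
\end{align*}
Both inclusions use that $\pi\mid L$ and that $s$ is not a zero divisor modulo $\pi$. Consequently,
\begin{equation}\label{both}
s^{d_k}\ \text{ and }\ r_k\ \text{ belong to }\ (L,G_k,\pi s^{n_k-1}).
\end{equation}

{\bf Step 3.} We show by induction on $k=|V|$ that $\epsilon_V\pi s^{n_k-1}\in\fa$. By \eqref{members} and \eqref{both}, this implies $\epsilon_Vs^{d_k}\in\fa$ and $\epsilon_Vr_k\in\fa$, and so finishes the proof.

If $V$ contains no switch with $\eta=\pi$, then $\pi^w$, and hence $L$, divides $\epsilon_V$. So $\epsilon_V\pi s^{n_k-1}$ is a multiple of $Ls^{|T_2|}=\epsilon_{T_2}L\in\fa$. Otherwise, choose $j\in V$ with $\eta_j=\pi$. Then
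$$\epsilon_V\pi s^{n_k-1}=\epsilon_{V-\{j\}}s^{n_k}.$$
This is a multiple of $\epsilon_{V-\{j\}}s^{d_{k-1}}$, which lies in $\fa$ by induction.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

It remains to construct a counterexample with no chain of three elements from \eqref{relation}. Put
$$e_h^{\pm}=\max(\pm e_h,0),\qquad c^\pm=\prod_hh^{e_h^\pm},\qquad\kappa=\prod_ha_h^{|e_h|}.$$
Obtain a frame $X$ from $X_0$ as follows. For each $h$, add $e_h^+$ switches with $\eta=h-1$, and put $\zeta_R=1$ whenever $R$ contains a new switch. Then set $\zeta_\emptyset=\prod_ha_h^{e_h^-}$. Obtain $X'$ from $X_0'$ in the same way, with $e_h^+$ and $e_h^-$ exchanged. Each new switch multiplies $\Psi$ by $s+h-1=ha_h$. Hence
$$M(\emptyset)M'(\emptyset)=\kappa,\qquad\Psi(X)=c^+\kappa\Psi(X_0),\qquad\Psi(X')=c^-\kappa\Psi(X_0').$$
Moreover, $|T|-|T'|=\sum_h(e_h+f_h)$ is even and nonzero.

By Proposition \ref{congruence}, $\Psi(X)-\Psi(X')\in s\,c^+\kappa\,\fa(X_0)$. Each enlargement $\tilde X_0$ of $X_0$ gives an enlargement of $X$ with polynomial $c^+\kappa\Psi(\tilde X_0)$. So, by Lemma \ref{tools}(3), the hypothesis of Proposition \ref{complete} holds. Let $Z,Z'$ be the resulting frames. Realize them by posets $Y,Y'$ with sets of marked elements $A,A'$, and choose characters supported exactly on $A$ and $A'$.

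The two posets have the same collection of pieces and equally many switches, and $\Psi(Z)=\Psi(Z')$. By Lemma \ref{switch}, the two characters have the same polynomial, say $F_0$. Also $|Y|=|Y'|$, and
$$|A|-|A'|=|T_0|-|T_0'|=|T'|-|T|\neq0.$$
Every switch lies above some piece, so each of $Y,Y'$ has exactly one minimal element per piece. Let $m$ be this common number. By \eqref{kraw}, a character of full support on either poset has polynomial $(1-x)^m$.

Finally, let $\bP$ be the disjoint union of $Y$ and $Y'$, which has no chain of three elements. Choose $\alpha$ with support $A\cup Y'$ and $\gamma$ with support $Y\cup A'$. Then
$$F(\alpha)=F_0\cdot(1-x)^m=F(\gamma),$$
so $\alpha\sim_\Lambda\gamma$. Both supports are ideals of $\oP$, and therefore
$$\wt_{\oP}(\alpha)-\wt_{\oP}(\gamma)=|A|-|A'|\neq0.$$
Thus condition (2) of Theorem \ref{B} fails, and the theorem is proved. \qed

\end{document}
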